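\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathcal{S}_{d-1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Var}{\operatorname{Var}}

\title{Limit theorems for iteration stable tessellations\\ via line sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schreiber and Th\"ale proved two functional central limit theorems for the surface area of iteration stable (STIT) tessellations in $\R^d$, and found a non-Gaussian limit for $d\geq3$. We give short proofs of all three results. Mixing, ergodic theory and the theory of the typical cell are replaced by one elementary fact: the tessellation meets every line in a Poisson process. The failure of normality for $d\geq3$ is traced to the exponential lifetime of the first cell, and is proved for every window and every nondegenerate translation-invariant hyperplane measure.

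\medskip\noindent
\emph{AMS subject classifications.} Primary 60D05, 60F17; secondary 60F05, 60J75.

\noindent
\emph{Keywords.} Functional central limit theorem, line section, martingale, random tessellation, STIT tessellation.
\end{abstract}

\section{Introduction and results}

Among the random tessellations of $\R^d$, $d\geq2$, studied in stochastic geometry \cite{SW}, the iteration stable (STIT) tessellations of Nagel and Wei\ss\ \cite{NW03,NW05} stand out because they are generated by a Markov process of cell divisions. Schreiber and Th\"ale \cite{ST} used this dynamics to determine the fluctuations of the total surface area in large windows. The present paper derives their theorems by a shorter and more elementary route.

We begin with the model. For $u$ in the unit sphere $\Sph$ and $r\in\R$, let $H(u,r)=\{x:\langle x,u\rangle=r\}$. Fix a finite even measure $\cR$ on $\Sph$ whose support spans $\R^d$, and define a measure $\Lambda$ on hyperplanes by
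\begin{equation}\label{Lambda}
\int F\,d\Lambda=\int_{\Sph}\int_{\R}F(H(u,r))\,dr\,\cR(du).
\end{equation}
Every locally finite, nondegenerate, translation-invariant hyperplane measure has this form. The convention of \cite{ST}, under which time equals surface density, corresponds to $\cR(\Sph)=1$; we do not need it. Write $[K]$ for the set of hyperplanes that meet $K$. The hyperplanes meeting a segment from $x$ to $x+v$ have $\Lambda$-measure
\[
h(v):=\int_{\Sph}|\langle u,v\rangle|\,\cR(du),
\]
and $h$ is a norm by the assumption on $\cR$.

Let $W\subset\R^d$ be compact and convex with nonempty interior. At time $0$ the only cell is $W$. Independently of the other cells, a cell $c$ lives for an exponential time with parameter $\Lambda([c])$. It is then divided in two by a hyperplane $H$, drawn independently from the normalized restriction of $\Lambda$ to $[c]$, and we say that the \emph{facet} $c\cap H$ is born. The tessellation at time $t$ is denoted by $Y(t,W)$, and $\Vol_{d-1}(Y(t,W))$ is the total area of the facets born up to that time. We put $W_R=RW$ and
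\[
Z_R(t)=\Vol_{d-1}(Y(t,W_R))-\E\Vol_{d-1}(Y(t,W_R)).
\]
Convergence in law as $R\to\infty$ is denoted by $\Longrightarrow$.

The first result concerns the area created after a fixed positive time. The constant $V_W(\Vol_{d-1},\Lambda)$ is given by \eqref{V} below with $\zeta\equiv1$.

\begin{theorem}\label{T1}
For $0<s_0<1$,
\[
R^{-d/2}\bigl(Z_R(1)-Z_R(s_0)\bigr)\Longrightarrow
\mathcal N\Bigl(0,\,V_W(\Vol_{d-1},\Lambda)\int_{s_0}^1s^{1-d}\,ds\Bigr).
\]
\end{theorem}

For the total area, the answer depends on the dimension.

\begin{theorem}\label{T2}
If $d=2$, then $Z_R(1)/(R\sqrt{\log R})\Longrightarrow\mathcal N(0,V_W(\Vol_1,\Lambda))$.
\end{theorem}

\begin{theorem}\label{T3}
If $d\geq3$, then $R^{1-d}Z_R(1)\Longrightarrow\Xi(W)$, where $\Xi(W)$ is centred, is not Gaussian, and has the finite variance
\[
\int_{[W]}\int_{W\cap H}\int_{W\cap H}\frac{dx\,dy}{h(x-y)}\,\Lambda(dH).
\]
\end{theorem}

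Theorems \ref{T1} and \ref{T2} are special cases of the main results of \cite{ST}, the functional Theorems \ref{T4} and \ref{T5} below. Theorem \ref{T3} is proved in \cite{ST} for the unit cube and axis-parallel hyperplanes; the general case is announced there without proof.

We keep the plan of \cite{ST}. The centred surface area is a martingale \cite{STgeo,STsec}, and one applies the martingale central limit theorem or the martingale convergence theorem. The difficulty lies in checking the hypotheses. In \cite{ST}, the law of large numbers for the quadratic variation comes from Lachi\`eze-Rey's mixing theorem \cite{LR}, the multiparameter ergodic theorem and Palm calculus. The jumps are controlled by identifying the typical cell with a Poisson cell and using a tail estimate for the diameter of the Poisson zero cell. Variance formulas from \cite{STsec} are also needed. The later laws of large numbers of Mart\'{\i}nez and Nagel \cite{MN} likewise rest on spatial mixing. (We have not been able to consult the monograph \cite{NTW} and make no comparison with it.)

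Our observation is that decorrelation is needed only along lines. The quadratic variation is an integral, over $x$ and $v$, of the indicator that the segment from $x$ to $x+v$ is uncut. If $v$ is fixed and $x$ runs along a line parallel to $v$, these indicators are finitely dependent functions of a Poisson process. Averaging along each line already gives concentration, and the triangle inequality disposes of the dependence between different lines. The same indicators control the jumps. For Theorem \ref{T3}, conditioning on the first division, as is customary for branching processes, shows that $\Xi(W)$ contains an independent exponential summand.

The Poisson property of line sections is due to Nagel and Wei\ss\ \cite{NW03,NW05}, and the probability that a segment is uncut already appears in the variance formula of \cite{STsec}. We prove what we need of both. The only results taken from the literature are general facts about martingales and jump processes.

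Section \ref{S2} collects the background and states the functional theorems. Section \ref{S3} contains their proofs and that of Theorem \ref{T3}.

\section{Background material and statement of the functional limit theorems}\label{S2}

As in \cite{ST}, facets may be weighted by direction. Fix a bounded, even, measurable function $\zeta$ on $\Sph$, and put $\phi(f)=\Vol_{d-1}(f)\zeta(u)$ for a facet $f$ with unit normals $\pm u$. For a bounded measurable functional $\psi$ of facets, let $\Sigma_\psi(Y(t,W))$ be the sum of $\psi$ over the facets born up to time $t$, and let $\bar\Sigma_\psi$ be this sum minus its mean. For the fixed window $W$ we abbreviate
\[
\Sigma_t=\Sigma_\phi(Y(t,W)),\qquad M_t=\bar\Sigma_\phi(Y(t,W)).
\]
The following facts come directly from the construction.

\begin{itemize}
\item \emph{Compensation.} Each cell divides at rate at most $\Lambda([W])$. So the number of cells is dominated by a Yule process and has finite moments at all times. Put
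\[
Q_t(\psi)=\sum_{c\in Y(t,W)}\int_{[c]}\psi(c\cap H)\,\Lambda(dH),
\]
where the sum is over cells. A cell $c$ is cut by $H\in[c]$ at rate $\Lambda(dH)$. The compensation formula for jump processes \cite[Theorems II.1.8 and II.1.33]{JS} therefore says that $\Sigma_\psi(Y(t,W))-\int_0^tQ_s(\psi)\,ds$ is a square-integrable martingale with predictable quadratic variation $\int_0^tQ_s(\psi^2)\,ds$.

\item \emph{The surface martingale.} Since $\int_\R\Vol_{d-1}(c\cap H(u,r))\,dr=\Vol_d(c)$, the rate $Q_t(\phi)$ is the constant $m:=\Vol_d(W)\int\zeta\,d\cR$. Hence $M_t=\Sigma_t-mt$ is a square-integrable martingale. With $A_t=Q_t(\phi^2)$ and $B_t=Q_t(|\phi|^3)$,
\begin{equation}\label{bracket}
\langle M\rangle_t=\int_0^tA_s\,ds,\qquad
\E\sum_{a<t\leq b}|\Delta M_t|^3=\int_a^b\E B_t\,dt.
\end{equation}

\item \emph{Scaling.} Dilating a set of hyperplanes by $R$ multiplies its $\Lambda$-measure by $R$. So the processes $(Y(t,W_R))_{t\geq0}$ and $(R\,Y(Rt,W))_{t\geq0}$ have the same law, and
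\begin{equation}\label{scaling}
\bigl(\bar\Sigma_\phi(Y(t,W_R))\bigr)_{t\geq0}\stackrel{D}{=}\bigl(R^{d-1}M_{Rt}\bigr)_{t\geq0}.
\end{equation}
All our theorems are thus statements about the single martingale $M$ at large times.
\end{itemize}

Let $\chi_t(x,v)$ be the indicator that the segment from $x$ to $x+v$ is contained in a cell of $Y(t,W)$. It vanishes unless $x,x+v\in W$.

\begin{proposition}\label{Pline}
Let $v\neq0$. If $x,x+v\in W$, then $\E\chi_t(x,v)=e^{-th(v)}$. If $y-x$ is parallel to $v$ and $|y-x|>|v|$, then $\chi_t(x,v)$ and $\chi_t(y,v)$ are independent.
\end{proposition}

\begin{proof}
Fix a segment $I\subset W$. The hyperplanes through a given point form a $\Lambda$-null set, so almost surely no cutting hyperplane contains $I$. At any time, therefore, all but finitely many points of $I$ lie in exactly one cell, and for $\Lambda$-almost every $H\in[I]$ there is exactly one cell $c$ such that $c\cap H$ meets $I$. Whatever the current tessellation, facets meeting $I$ are thus born at the constant rate $\Lambda([I])$, with hyperplane distributed as the normalized restriction of $\Lambda$ to $[I]$. By translation invariance, the point of intersection is uniform on $I$.

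It follows that the facets born up to time $t$ meet $I$ in a homogeneous Poisson process of total mass $t\Lambda([I])$. Almost surely, a given subsegment lies in a cell exactly when it contains no point of this process. Both assertions follow, the second because the two segments are collinear and disjoint.
\end{proof}

We use the martingale functional central limit theorem in the following form \cite[Theorem 7.1.4]{EK}. Here $\mathcal W$ is a standard Wiener process, and $\mathcal D[\alpha,1]$ is the space of c\`adl\`ag functions on $[\alpha,1]$ with the Skorokhod $J_1$-topology.

\begin{proposition}\label{Pfclt}
Let $X_R$ be square-integrable c\`adl\`ag martingales on $[\alpha,1]$ with $X_R(\alpha)=0$ and with $\langle X_R\rangle$ continuous. Suppose that $\E\sup_s|\Delta X_R(s)|^2\to0$, and that $\langle X_R\rangle_s\to\sigma(s)$ in probability for each $s$, where $\sigma$ is deterministic and continuous. Then $X_R\Longrightarrow\mathcal W_{\sigma(\cdot)}$ in $\mathcal D[\alpha,1]$.
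\end{proposition}

We can now state the main theorems. Their variance constant is
\begin{equation}\label{V}
V=V_W(\phi,\Lambda):=\Vol_d(W)\int_{\Sph}\zeta^2(u)\int_{u^\perp}e^{-h(v)}\,dv\,\cR(du).
\end{equation}

\begin{theorem}\label{T4}
For $0<s_0<1$, in $\mathcal D[s_0,1]$,
\[
\Bigl(R^{-d/2}\bigl[\bar\Sigma_\phi(Y(s,W_R))-\bar\Sigma_\phi(Y(s_0,W_R))\bigr]\Bigr)_{s\in[s_0,1]}
\Longrightarrow\Bigl(\mathcal W_{V\int_{s_0}^st^{1-d}\,dt}\Bigr)_{s\in[s_0,1]}.
\]
\end{theorem}

\begin{theorem}\label{T5}
Let $d=2$ and $\tau(s,R)=R^{s-1}(\log R)^{1-s}$. Then, in $\mathcal D[0,1]$,
\[
\Bigl(\frac{\bar\Sigma_\phi(Y(\tau(s,R),W_R))}{R\sqrt{\log R}}\Bigr)_{s\in[0,1]}
\Longrightarrow\bigl(\sqrt V\,\mathcal W_s\bigr)_{s\in[0,1]}.
\]
\end{theorem}

Theorems \ref{T1} and \ref{T2} follow on taking $\zeta\equiv1$ and $s=1$.

\begin{remark}
The constant \eqref{V} is the one in \cite{ST}. Indeed, the associated zonoid $\Pi$ of $\Lambda$ has support function $h/2$. On $u^\perp$ this is the norm whose unit ball is $(\Pi|u^\perp)^o$, the polar body of the projection of $\Pi$. Integrating over the level sets of this norm gives
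\[
\int_{u^\perp}e^{-h(v)}\,dv=\frac{(d-1)!}{2^{d-1}}\Vol_{d-1}\bigl((\Pi|u^\perp)^o\bigr),
\]
which turns \eqref{V} into the formula of \cite[Proposition 3]{ST}.
\end{remark}

\section{Proofs}\label{S3}

Below, $C$ denotes finite constants depending only on $W$, $\Lambda$ and $\zeta$, and $\|\cdot\|_2$ is the norm of $L^2(\PP)$. The following estimates are the core of the paper.

\begin{proposition}\label{Pkey}
For all $t>0$,
\[
\E A_t\leq\min(A_0,Vt^{1-d})\qquad\text{and}\qquad\E B_t\leq Ct^{2-2d}.
\]
Moreover, $\E|t^{d-1}A_t-V|\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Almost every $x\in W$ lies in just one cell $c$, and then $\Vol_{d-1}(c\cap(x+u^\perp))=\int_{u^\perp}\chi_t(x,v)\,dv$. So Fubini's theorem gives, for $k=2,3$,
\begin{equation}\label{fubini}
\sum_{c\in Y(t,W)}\int_\R\Vol_{d-1}(c\cap H(u,r))^k\,dr
=\int_W\Bigl(\int_{u^\perp}\chi_t(x,v)\,dv\Bigr)^{k-1}dx.
\end{equation}

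\emph{The bound on $B_t$.} By Minkowski's integral inequality and Proposition \ref{Pline},
\[
\Bigl\|\int_{u^\perp}\chi_t(x,v)\,dv\Bigr\|_2\leq\int_{u^\perp}e^{-th(v)/2}\,dv\leq Ct^{1-d}.
\]
Inserting this in \eqref{fubini} with $k=3$ and integrating against $|\zeta(u)|^3\cR(du)$ yields $\E B_t\leq Ct^{2-2d}$.

\emph{The mean of $A_t$.} Define a measure $\mu$ on $\R^d$ by
\[
\int F\,d\mu=\int_{\Sph}\zeta^2(u)\int_{u^\perp}F(v)\,dv\,\cR(du).
\]
It satisfies $\int F(tv)\,\mu(dv)=t^{1-d}\int F\,d\mu$, and $V=\Vol_d(W)\int e^{-h}\,d\mu$. By \eqref{fubini} with $k=2$,
\[
A_t=\int G_t(v)\,\mu(dv),\qquad\text{where}\quad G_t(v)=\int_W\chi_t(x,v)\,dx.
\]
With $g(v)=\Vol_d(W\cap(W-v))$, Proposition \ref{Pline} gives
\begin{equation}\label{mean}
\E A_t=\int g(v)e^{-th(v)}\,\mu(dv)=t^{1-d}\int g(v/t)e^{-h(v)}\,\mu(dv).
\end{equation}
Since $g(v/t)\leq\Vol_d(W)$ and $g(v/t)\to\Vol_d(W)$, we obtain the bound on $\E A_t$ and, by dominated convergence, $t^{d-1}\E A_t\to V$.

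\emph{The fluctuations of $A_t$.} Let $D$ be the diameter of $W$. Fix $v\neq0$ and a line $L$ parallel to $v$. For $x,y\in L\cap W$, Proposition \ref{Pline} shows that the covariance of $\chi_t(x,v)$ and $\chi_t(y,v)$ is at most $e^{-th(v)}$, and is zero if $|x-y|>|v|$. Hence
\[
\Var\int_{L\cap W}\chi_t(x,v)\,dx\leq2D|v|\,e^{-th(v)}.
\]
Now $G_t(v)$ is the integral of these line integrals over the projection of $W$ onto $v^\perp$, a set of volume at most $D^{d-1}$. Minkowski's inequality gives
\[
\|G_t(v)-\E G_t(v)\|_2\leq C|v|^{1/2}e^{-th(v)/2}.
\]
Applying it once more, and using the homogeneity of $\mu$, we get
\[
t^{d-1}\|A_t-\E A_t\|_2\leq Ct^{d-1}\int|v|^{1/2}e^{-th(v)/2}\,\mu(dv)\leq Ct^{-1/2}.
\]
Together with $t^{d-1}\E A_t\to V$, this proves the last assertion.
\end{proof}

The two functional theorems are instances of one statement.

\begin{proposition}\label{Pclock}
Let $a_R>0$, and let $\theta_R:[\alpha,1]\to(0,\infty)$ be continuous and increasing. Suppose that $\theta_R(\alpha)\to\infty$, that $a_R\theta_R(\alpha)^{1-d}\to0$, and that
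\[
\gamma_R(s):=a_R^2\int_{\theta_R(\alpha)}^{\theta_R(s)}t^{1-d}\,dt\longrightarrow\gamma(s),\qquad s\in[\alpha,1],
\]
for a continuous function $\gamma$. Then the processes $X_R(s)=a_R(M_{\theta_R(s)}-M_{\theta_R(\alpha)})$ converge in law to $\mathcal W_{V\gamma(\cdot)}$ in $\mathcal D[\alpha,1]$.
\end{proposition}

\begin{proof}
By \eqref{bracket}, $X_R$ is a square-integrable martingale with the continuous predictable quadratic variation $\langle X_R\rangle_s=a_R^2\int_{\theta_R(\alpha)}^{\theta_R(s)}A_t\,dt$. Proposition \ref{Pkey} gives
\[
\E\bigl|\langle X_R\rangle_s-V\gamma_R(s)\bigr|\leq\gamma_R(1)\sup_{t\geq\theta_R(\alpha)}\E|t^{d-1}A_t-V|\longrightarrow0.
\]
Bounding the largest cubed jump by the sum of all cubed jumps, we also have
\[
\E\sup_s|\Delta X_R(s)|^3\leq a_R^3\int_{\theta_R(\alpha)}^{\theta_R(1)}\E B_t\,dt
\leq Ca_R\theta_R(\alpha)^{1-d}\gamma_R(1)\longrightarrow0.
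\]
Thus Proposition \ref{Pfclt} applies with $\sigma=V\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{scaling}, the process in question has the law of $X_R$ with $\alpha=s_0$, $a_R=R^{d/2-1}$ and $\theta_R(s)=Rs$. Here $a_R\theta_R(s_0)^{1-d}=s_0^{1-d}R^{-d/2}\to0$, and $\gamma_R(s)=\int_{s_0}^st^{1-d}\,dt$ for every $R$. Apply Proposition \ref{Pclock}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Take $\alpha=0$, $a_R=(\log R)^{-1/2}$ and $\theta_R(s)=R^s(\log R)^{1-s}$. By \eqref{scaling}, the process in question has the law of $X_R+a_RM_{\log R}$. We have $a_R/\theta_R(0)=(\log R)^{-3/2}\to0$ and
\[
\gamma_R(s)=s\Bigl(1-\frac{\log\log R}{\log R}\Bigr)\longrightarrow s,
\]
so $X_R\Longrightarrow\sqrt V\,\mathcal W$ by Proposition \ref{Pclock}. The remaining term does not depend on $s$, and by \eqref{bracket} and Proposition \ref{Pkey},
\[
\E(a_RM_{\log R})^2=\frac1{\log R}\int_0^{\log R}\E A_t\,dt\leq\frac{A_0+V\log\log R}{\log R}\longrightarrow0.
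\qedhere
\]
\end{proof}

We turn to $d\geq3$. We prove Theorem \ref{T3} for every $\phi$ with $m\neq0$, which includes the surface area.

\begin{proof}[Proof of Theorem \ref{T3}]
By \eqref{bracket} and Proposition \ref{Pkey}, $\sup_t\E M_t^2=\int_0^\infty\E A_t\,dt<\infty$. So $M_t$ converges almost surely and in $L^2$ to a centred variable $\Xi=\Xi(W)$, and \eqref{scaling} gives $R^{1-d}\bar\Sigma_\phi(Y(1,W_R))\Longrightarrow\Xi$. Integrating \eqref{mean} over $t$,
\[
\Var\Xi=\int\frac{g(v)}{h(v)}\,\mu(dv)
=\int_{[W]}\zeta^2(u_H)\int_{W\cap H}\int_{W\cap H}\frac{dx\,dy}{h(x-y)}\,\Lambda(dH),
\]
where $u_H$ is a unit normal of $H$.

Let $T$ be the lifetime of the initial cell, which is exponential with parameter $\lambda=\Lambda([W])$. The first hyperplane, and all later lifetimes and hyperplanes, are independent of $T$. Hence so is the process $(\Sigma_{T+t})_{t\geq0}$, and so is
\[
\Xi':=\lim_{t\to\infty}(\Sigma_{T+t}-mt)=\Xi+mT.
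\]
Replacing $\zeta$ by $-\zeta$ if necessary, assume $m>0$, and choose $q$ with $\PP(\Xi'\leq q)\geq1/2$. Then, for all $z>0$,
\[
\PP(\Xi\leq q-mz)\geq\PP(\Xi'\leq q)\,\PP(T\geq z)\geq\tfrac12e^{-\lambda z}.
\]
No Gaussian variable has so heavy a tail.
\end{proof}

\begin{remark}
Theorem \ref{T3} needs nothing further, but for completeness we treat signed weights with $m=0$. The convergence and the variance formula did not use $m\neq0$. We show that $\Xi$ is again non-Gaussian unless $\zeta=0$ holds $\cR$-almost everywhere. The argument adapts the stack of parallel cuts used for the cube in \cite{ST}. We write $\kappa$ for positive constants independent of $n$.

Choose $\varepsilon>0$ with $\cR(\zeta>\varepsilon)>0$, and translate $W$ so that it contains a ball of some radius $2\rho$ about the origin. Covering the sphere by $O(n^{d-1})$ small sets, we find $U_n\subset\{\zeta>\varepsilon\}$ of diameter at most $\rho/(4Dn)$ with $\cR(U_n)\geq\kappa n^{1-d}$. For $1\leq k\leq n$, put
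\[
\mathcal H_k=\{H(u,r):u\in U_n,\ (k-\tfrac12)\rho/n\leq r\leq k\rho/n\},
\]
so that $\Lambda(\mathcal H_k)\geq\kappa n^{-d}$. Hyperplanes from different classes do not meet in $W$, since $|\langle x,u-u'\rangle|\leq\rho/(4n)<|r-r'|$ for $x\in W$. Each of them satisfies $\phi(W\cap H)\geq\kappa$, because $W\cap H$ contains a $(d-1)$-ball of radius $\rho$.

Given that the first $k-1$ cuts come from $\mathcal H_1,\dots,\mathcal H_{k-1}$, the next comes from $\mathcal H_k$ with probability at least $\Lambda(\mathcal H_k)/(k\lambda)\geq\kappa n^{-d-1}$, and its facet is then all of $W\cap H$. At the time $T_n$ of the $n$th cut we therefore have $M_{T_n}=\Sigma_{T_n}\geq\kappa n$ with probability at least $(\kappa n^{-d-1})^n$. By optional stopping and Jensen's inequality, for every $a>0$,
\[
\E e^{a\Xi^2}\geq\E e^{aM_{T_n}^2}\geq e^{a\kappa^2n^2}(\kappa n^{-d-1})^n\longrightarrow\infty
\qquad(n\to\infty).
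\]
So $\Xi$ is not Gaussian.
\end{remark}

\end{document}
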